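\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=3cm,rmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline{\Pi}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Transience and Recurrence under an Arbitrary\\ Constraint on Local Time}
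\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A recurrent Markov process is conditioned to keep its local time at the origin below a function $f$ until time $T$, and $T\to\infty$. Barker \cite{barker}, extending work of Kolb and Savov \cite{ks}, showed that the result is transient or recurrent according as $\int^\infty f\,d\Pi$ converges or diverges, where $\Pi$ is the L\'evy measure of the inverse local time. His proof of recurrence needs a regularly varying tail and a smooth $f$ which lies a power of a logarithm below the natural scale of the local time.

We prove this test for every unbounded non-decreasing $f$, assuming only that the tail of $\Pi$ has lower index greater than $-1$. Among $\oo$-regularly varying tails, this assumption is also necessary. In the recurrent case the conditioned laws converge in total variation on bounded time intervals, and we find a limit law which describes the entropic repulsion exactly. For Brownian motion, this decides the remaining cases of two conjectures of Benjamini and Berestycki \cite{bb}.
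\end{abstract}

\section{Introduction}

We consider a Markov process $M$ which is recurrent at the origin, and condition its local time $L$ to satisfy $L_u\le f(u)$ for all $u\le T$. The question is whether $M$ keeps returning to the origin in the limit $T\to\infty$. The inverse of $L$ is a subordinator $X$, with L\'evy measure $\Pi$ and tail $\ov(x)=\Pi(x,\infty)$, and the constraint forces $X$ to stay above the curve $g=f^{-1}$.

The problem was posed for Brownian motion by Benjamini and Berestycki \cite{bb}. For $f(t)/\sqrt t$ non-increasing, they proved transience when $\int^\infty f(t)t^{-3/2}dt<\infty$. They conjectured that the process is otherwise recurrent (their Conjecture~1), and that $L_t/f(t)$ then tends to zero in probability (Conjecture~2), an effect known as entropic repulsion. They singled out $f(t)\sim\sqrt t$ as a basic open case. Kolb and Savov \cite{ks} identified the limit process and proved both conjectures when $f(t)=o(\sqrt t/(\log t)^{4/5+\eps})$ for some $\eps>0$.

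The most general results known to us are those of Barker \cite{barker}. He obtains the integral test when $X$ has no drift, $\ov$ is regularly varying of index $-\alpha\in(-1,0)$ and satisfies a monotonicity condition, $f$ is differentiable with $tf'(t)\ov(t)$ decreasing to zero, $g(t+1)\sim g(t)$, and
\begin{equation}\label{barkercond}
t\,\ov\big(g(t)/(\log t)^\beta\big)\to0\quad\text{for some }\beta>\frac{1+2\alpha}{2\alpha+\alpha^2}.
\end{equation}
He also treats CRV tails of lower index greater than $-1$ (see Definition \ref{classes}), but only when $t^{1+\eps}\ov(g(t))\to0$, which confines $f$ to the transient side of the test. His description of the entropic repulsion requires additional bounds on the densities of $\Pi$ and $X_t$.

Related constraints on occupation times and local times have since been studied in \cite{aks,as,fs}. By L\'evy's identity, the Brownian problem is also connected with first passage over a one-sided moving boundary. For that subject we refer to \cite{akrs,dsw}, which deal with boundaries of smaller order than the fluctuations of the process.

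The proofs in \cite{barker,ks} rest on a differential equation for the survival probability, and conditions such as \eqref{barkercond} serve to make its error term integrable. We take a different route, modelled on the potential theory of the fractional Laplacian. Bogdan, Kulczycki and Kwa\'snicki \cite{bkk} showed that harmonic functions on an arbitrary open set factorise approximately into a mean exit time and an integral against the L\'evy measure, and that the nature of the Martin kernel at infinity depends on whether the mean exit time is finite; see also \cite{ksv}. We prove a factorisation of this form for the space-time process $(s,X_s)$. That process moves in one direction only and need not have densities, so we work with monotone functions and compare tails. A further argument is then needed for uniqueness, because differences of monotone functions need not be monotone.

\paragraph{Main Result} Suppose that $\ov$ has lower index greater than $-1$, and let $f$ be \emph{any} positive non-decreasing function tending to infinity. Then the conditioned process is transient if
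\begin{equation}\label{test}
I(f):=\int_{(1,\infty)}f(x)\,\Pi(dx)<\infty,
\end{equation}
and it converges to a recurrent process if $I(f)=\infty$ (Theorems \ref{thmtrans} and \ref{thmrec}). Conversely, if $\ov$ is $\oo$-regularly varying and its lower index is at most $-1$, then this test fails for some $f$ (Theorem \ref{thmsharp}).

\medskip
Section \ref{secdef} fixes the setting. Section \ref{secres} states the results, including the limit law for the entropic repulsion (Theorem \ref{thmrep}). Section \ref{secproofs} deduces them from three key lemmas, which are proved in Sections \ref{secfac}, \ref{secuniq} and \ref{seclong}. The auxiliary lemmas are proved in Section \ref{secaux}.

\section{Key Definitions}\label{secdef}

We use the framework of \cite[Chapter IV]{bertoin}. The process $M$ is strong Markov, has right-continuous paths in $\mathbb R^d$, and starts from $0$, which is a regular and recurrent point. The origin may be instantaneous or a holding point. The local time $L$ at $0$ is continuous, and $X_s:=\inf\{u:L_u>s\}$ is a finite, strictly increasing subordinator with drift $\mathrm d\ge0$ and L\'evy measure $\Pi$. We have $M_{X_s}=0$ and $L_u=\inf\{s:X_s>u\}$. We always assume that $\ov(x)>0$ for every $x$.

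Let $\cF_s$ be the $\sigma$-field of $M$ at time $X_s$. All stopping times refer to $(\cF_s)$. The excursions $(\ex_s)_{s\ge0}$ of $M$ away from $0$ form a Poisson point process with characteristic measure $n$, and the image of $n$ under the lifetime $\zeta$ is $\Pi$. If $X$ does not jump at $s$, then $\ex_s$ is a cemetery state. The history before local time $s$ is denoted by
\[
\Gamma_s:=\big(s,(M_u)_{u<X_{s-}}\big).
\]

Throughout, $f:[0,\infty)\to(0,\infty)$ is non-decreasing and tends to infinity. It need not be continuous. We put $g(t):=\inf\{x\ge0:f(x)\ge t\}$, and
\[
\cE_T:=\{L_u\le f(u)\text{ for all }u\le T\},\qquad \qq_T:=\pp(\,\cdot\mid\cE_T).
\]

\begin{definition}\label{deftr}
Let $V(u,v)$ be the event that $M$ visits $0$ during $(u,v]$. The conditioned process is \emph{transient} if
\[
\lim_{u\to\infty}\lim_{v\to\infty}\limsup_{T\to\infty}\qq_T(V(u,v))=0.
\]
It is \emph{recurrent} if $\lim_{v\to\infty}\liminf_{T\to\infty}\qq_T(V(u,v))=1$ for every $u$.
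\end{definition}

These two properties exclude each other, and neither presupposes that $\qq_T$ has a limit.

\begin{definition}[Classes of Tails]\label{classes}
The tail $\ov$
\begin{enumerate}
\item[(i)] is \emph{$\oo$-regularly varying} if there is $C_0$ with $\ov(x/2)\le C_0\ov(x)$ for all $x\ge1$;
\item[(ii)] is \emph{CRV} if $\lim_{\delta\downarrow0}\limsup_{x\to\infty}\ov((1-\delta)x)/\ov(x)=1$;
\item[(iii)] has \emph{lower index greater than $-1$} if there are $\alpha<1$ and $c>0$ with $\ov(ax)\ge c\,a^{-\alpha}\ov(x)$ for all $a,x\ge1$.
\end{enumerate}
\end{definition}

The index in (iii) is the lower Matuszewska index; see \cite[Sections 2.1--2.2]{bgt}. A regularly varying tail satisfies (i) and (ii), and it satisfies (iii) exactly when its index lies in $(-1,0]$.

\section{Statements of Main Results}\label{secres}

\subsection{Regularity Conditions}

Define
\[
\psi(x):=\frac1x\Big(\mathrm d+\int_0^x\ov(y)\,dy\Big),\qquad x>0.
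\]
This function is continuous, decreases to $0$ and dominates $\ov$, while $x\psi(x)$ is non-decreasing.

\begin{assumption}\label{A}
There is $K\ge1$ such that $\psi(x)\le K\ov(x)$ for all $x\ge1$.
\end{assumption}

We shall use it in the form
\begin{equation}\label{dbl}
\ov(x/a)\le\psi(x/a)\le aK\,\ov(x),\qquad a,x\ge1.
\end{equation}

\begin{remark}
Assumption \ref{A} holds if and only if $\ov$ has lower index greater than $-1$. Indeed, Definition \ref{classes}(iii) gives $\int_1^x\ov(y)dy\le x\ov(x)/(c(1-\alpha))$ and $x\ov(x)\ge c\ov(1)$, which yield the assumption. Conversely, the assumption says that $m(x)=x\psi(x)$ satisfies $m'(x)/m(x)\ge1/(Kx)$ almost everywhere on $[1,\infty)$. Then $m(ax)\ge a^{1/K}m(x)$, and so $\ov(ax)\ge K^{-1}a^{1/K-1}\ov(x)$. In particular the assumption covers all the cases treated in \cite{barker}.
\end{remark}

The results are phrased in terms of the space-time process. Let
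\[
D:=\{(s,x)\in[0,\infty)^2:s\le f(x)\},\qquad o:=(0,0).
\]
Given a starting point $z=(s,x)\in D$, put
\[
Z_r:=(s+r,x+X_r),\qquad\tau:=\inf\{r:Z_r\notin D\},\qquad\sigma_R:=\inf\{r:x+X_r>R\}.
\]
We write $\pp_z,\E_z$ to indicate the starting point, and omit it when $z=o$. The process $X$ itself always starts from $0$. Since $f$ and $X$ are non-decreasing,
\begin{equation}\label{basic}
\{\tau\ge r\}=\{Z_v\in D\text{ for all }v\le r\},\qquad\text{and}\qquad s+(\tau\wedge\sigma_R)\le f(R)\ \text{ if }x\le R.
\end{equation}
Once the second coordinate of $Z$ has reached $R$, the process cannot leave $D$ until its first coordinate exceeds $f(R)$.

From the starting point $o$ we have $\sigma_T=L_T$ and $\cE_T=\{\sigma_T\le\tau\}$. Indeed, on $\cE_T$ every $s<L_T$ satisfies $s=L_{X_s}\le f(X_s)$. Conversely, if $L_T\le\tau$ and $u\le T$, then every $s<L_u$ satisfies $s\le f(X_s)\le f(u)$. Finally, set
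\[
\oo_t:=\{\tau\ge t\},\qquad\Phi(t):=\int_0^t\pp(\oo_s)\,ds=\E[\tau\wedge t],\qquad p_T(z):=\pp_z(\sigma_T\le\tau),
\]
with $p_T=0$ outside $D$. If $f$ is continuous and strictly increasing, then $\oo_t=\cE_{g(t)}$, so our conditioning is that of \cite{barker,ks}. The total variation norm is $\|\mu\|:=\sup_{|F|\le1}|\mu(F)|$.

\subsection{Results in the $I(f)<\infty$ Case}

\begin{theorem}\label{thmtrans}
Let Assumption \ref{A} hold and let $I(f)<\infty$. Then $\Phi(\infty)<\infty$ and the conditioned process is transient. More precisely, define probability measures
\[
\widehat\qq(F):=\frac1{\Phi(\infty)}\int_0^\infty\E[F(\Gamma_s);\oo_s]\,ds,\qquad n_T(d\ex):=\frac1{w_T}\,p_T(0,\zeta(\ex))\one_{\{\zeta(\ex)>T/4\}}\,n(d\ex),
\]
where $w_T$ is the normalising constant. Then, as $T\to\infty$,
\begin{equation}\label{transtv}
\Big\|\qq_T\big((\Gamma_{L_{T/4}},\ex_{L_{T/4}})\in\cdot\,\big)-\widehat\qq\otimes n_T\Big\|\to0.
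\end{equation}
If $\ov$ is also CRV, then $n_T$ may be replaced by $n(\,\cdot\mid\zeta>T)$, and $\pp(\cE_T)\sim\Phi(\infty)\ov(T)$.
\end{theorem}

In the limit, then, the total local time has density $\pp(\oo_s)/\Phi(\infty)$. Given that it equals $s$, the path up to the last zero is that of $M$ on $[0,X_s)$ conditioned on $\oo_s$. This is the law found in \cite{barker,ks} under their hypotheses. As in \cite{barker}, we do not address whether the last excursion has a limit. For CRV tails, \eqref{transtv} reduces that question to the convergence of $n(\,\cdot\mid\zeta>T)$, which does not involve $f$.

\subsection{Results in the $I(f)=\infty$ Case}

A Borel function $h:[0,\infty)^2\to[0,\infty)$ will be called \emph{monotone} if it vanishes outside $D$, is non-increasing in the first variable, and is non-decreasing in the second.

\begin{theorem}\label{thmrec}
Let Assumption \ref{A} hold and let $I(f)=\infty$.
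\begin{enumerate}
\item[(i)] The limit $H(z):=\lim_{T\to\infty}p_T(z)/p_T(o)$ exists for every $z$. It is the only monotone function with $H(o)=1$ and $H(z)=\E_z[H(Z_r);r\le\tau]$ for all $z\in D$ and $r\ge0$.
\item[(ii)] There is a law $\qq$ for $(M,L)$ such that $\qq(B)=\E[H(r,X_r);B\cap\oo_r]$ for all $r\ge0$ and $B\in\cF_r$. For every $u$, the law of $(M_v,L_v)_{v\le u}$ under $\qq_T$ converges in total variation to its law under $\qq$.
\item[(iii)] The conditioned process is recurrent. Almost surely under $\qq$, $L_\infty=\infty$ and $M$ visits $0$ at arbitrarily large times.
\end{enumerate}
\end{theorem}

\begin{remark}
Slowly varying tails and positive drift are allowed. For instance, let $M$ be the rate one simple random walk on $\mathbb Z^2$ and let $L$ be the time spent at the origin, so that $\ov(x)\sim\pi/\log x$ by \cite{de}. With $f(t)\sim\log t/(\log\log t)^\gamma$, the conditioned walk is transient for $\gamma>1$ and recurrent for $\gamma\le1$.
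\end{remark}

The natural scale of $L_R$ under $\pp$ is $1/\ov(R)$. The next theorem applies whenever $f$ is of smaller order, that is, whenever
\begin{equation}\label{small}
\rho(R):=f(R)\ov(R)\to0\qquad\text{as }R\to\infty.
\end{equation}
Let $U$ be uniform on $(0,1)$, let $\xi$ be exponential with mean one, and let $\Rightarrow$ denote convergence in law.

\begin{theorem}\label{thmrep}
Let Assumption \ref{A} and \eqref{small} hold, and let $I(f)=\infty$.
\begin{enumerate}
\item[(i)] As $R\to\infty$,
\[
\sup_{t\le f(R)}\Big|\qq(L_R\le t)-\frac{\Phi(t)}{\Phi(f(R))}\Big|\to0.
\]
Under $\qq$ we have $\Phi(L_R)/\Phi(f(R))\Rightarrow U$, and $L_R/f(R)\to0$ in probability.
\item[(ii)] For any function $w$ tending to infinity,
\[
\lim_{t\to\infty}\qq\big(X_t\ge w(t)g(t)\big)=1\iff\lim_{t\to\infty}\int_t^{f(w(t)g(t))}\ov(g(s))\,ds=0.
\]
\item[(iii)] If $\ov$ is also CRV, then $\int_{L_R}^{f(R)}\ov(g(s))\,ds\Rightarrow\xi$ under $\qq$.
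\end{enumerate}
\end{theorem}

Part (ii) is the criterion of \cite{barker,ks} for the repulsion envelope, now free of regular variation, smoothness and density assumptions. Parts (i) and (iii) give the limit law behind it.

\begin{corollary}\label{corbm}
Let $M$ be standard Brownian motion, with $L$ normalised so that $\ov(x)=\sqrt{2/(\pi x)}$, and let $\int_1^\infty f(t)t^{-3/2}dt=\infty$. The following hold under $\qq$.
\begin{enumerate}
\item[(i)] Almost surely, $\limsup_{t\to\infty}M_t=\infty$ and $\liminf_{t\to\infty}M_t=-\infty$.
\item[(ii)] If $f(t)=o(\sqrt t)$, then $L_t/f(t)\to0$ in probability. This convergence fails if $f(t)\sim c\sqrt t$ with $c>0$.
\item[(iii)] If $f(t)\sim\sqrt t/(\log t)^\gamma$, then
\[
\frac{\log(f(t)/L_t)}{(\log t)^\gamma}\Rightarrow\sqrt{\frac\pi2}\;\xi\quad\text{for }0<\gamma<1,\qquad\frac{\log L_t}{\log t}\Rightarrow\frac12\,U^{\sqrt{2\pi}}\quad\text{for }\gamma=1.
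\]
\end{enumerate}
\end{corollary}

Thus Conjecture 1 of \cite{bb} holds in full. Within the class considered there, where $f(t)/\sqrt t$ is non-increasing, Conjecture 2 holds exactly when $f(t)=o(\sqrt t)$.

\subsection{Necessity of the Regularity Condition}

\begin{theorem}\label{thmsharp}
Suppose that Assumption \ref{A} fails. Then there is $f$ with $I(f)<\infty$ and $\Phi(\infty)=\infty$. If $\ov$ is $\oo$-regularly varying, then the conditioned process is recurrent for every such $f$.
\end{theorem}

Hence, for an $\oo$-regularly varying tail, the test \eqref{test} is valid for all $f$ if and only if Assumption \ref{A} holds.

\section{Proofs of Main Results}\label{secproofs}

We begin with some notation and the statements of the lemmas. For $R\ge1$, let $Y_R$ be independent of $X$ with $\pp(Y_R>v)=\ov(v\vee R)/\ov(R)$. Put
\[
G_R(z):=\E_z[\tau\wedge\sigma_R],\qquad G_R:=G_R(o),\qquad\Lambda_R(h):=\int_{(R,\infty)}h(0,y)\,\Pi(dy).
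\]
Then $0<G_R\le f(R)$, and $G_R\uparrow\Phi(\infty)$ as $R\to\infty$.

\begin{definition}
The class $\cH_R$ consists of the monotone functions $h$ such that
\begin{equation}\label{harm}
h(z)=\E_z[h(Z_\eta);\eta\le\tau]
\end{equation}
for all $z=(s,x)\in D$ and all stopping times $\eta\le\sigma_R\vee(f(R)-s)$. These classes decrease as $R$ increases, and we put $\cH:=\bigcap_R\cH_R$.
\end{definition}

By \emph{comparison of tails} we mean the following fact. If finite measures $\mu,\nu$ on $[0,\infty)$ satisfy $\mu(v,\infty)\le C\nu(v,\infty)$ for all real $v$, then $\int\varphi\,d\mu\le C\int\varphi\,d\nu$ for every non-decreasing $\varphi\ge0$. This holds because the level sets of $\varphi$ are half-lines.

The three auxiliary lemmas below are proved in Section \ref{secaux}, without using the key lemmas that follow them.

\begin{lemma}\label{tails}
Let $\eta$ be a finite stopping time.
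\begin{enumerate}
\item[(a)] For all $x>0$, $\pp(X_\eta\ge x)\le\psi(x)\E\eta$.
\end{enumerate}
Under Assumption \ref{A}, the following hold for $R\ge1$ and non-decreasing $\varphi\ge0$.
\begin{enumerate}
\item[(b)] If $0\le x\le R/2$ and $a\ge1$, then $\E[\varphi(a(x+X_\eta));x+X_\eta\ge R]\le2aK\,\E[\eta]\int_{(R,\infty)}\varphi\,d\Pi$.
\item[(c)] For all $s\ge0$, $\E\varphi(2Y_R+X_s)\le3K(1+s\ov(R))\,\E\varphi(Y_R)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{markov}
The following hold without Assumption \ref{A}.
\begin{enumerate}
\item[(a)] If $z=(s,x)\in D$ and $\eta\le\sigma_T\vee(f(T)-s)$ is a stopping time, then
$\pp_z(\sigma_T\le\tau\mid\cF_\eta)=p_T(Z_\eta)\one_{\{\eta\le\tau\}}$. In particular $h_T:=p_T/p_T(o)$ belongs to $\cH_T$.
\item[(b)] A monotone function belongs to $\cH$ if and only if \eqref{harm} holds for all $z\in D$ and all constant $\eta$.
\item[(c)] If $h\in\cH_R$ and $z=(s,x)\in D$, then
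\[
h(z)\ge\ov(R)\int_0^\infty\pp_z(\tau\wedge\sigma_R>r)\,\E h(s+r,Y_R)\,dr.
\]
Moreover, $h(s,y)=\E h(t,y+X_{t-s})$ whenever $y>R$ and $s\le t\le f(R)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{phi}
Let Assumption \ref{A} hold.
\begin{enumerate}
\item[(a)] For $R\ge1$, $\pp(\cE_R)\le K\ov(R)G_R$. Also, $\Phi(\infty)<\infty$ if and only if $I(f)<\infty$.
\item[(b)] If \eqref{small} holds, then $\Phi$ is slowly varying, $G_R\sim\Phi(f(R))$, and as $t\to\infty$,
\begin{equation}\label{ode}
(1+o(1))\,\ov(g(t))\le\frac{\pp(\oo_t)}{\Phi(t)}\le K\,\ov(g(t)).
\end{equation}
If $\ov$ is also CRV, then $K$ may be replaced by $1+o(1)$ in \eqref{ode}.
\end{enumerate}
\end{lemma}

The relation \eqref{ode} is a weak form of the differential equation of \cite{barker,ks}. We need no rate for its error. The first key lemma is the analogue of the factorisation in \cite{bkk}. Its constants do not depend on $f$.

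\begin{lemma}\label{fac}
Let Assumption \ref{A} hold, let $R\ge1$ and let $h\in\cH_R$. For all $z=(s,x)\in D$ with $x\le R/2$,
\begin{equation}\label{fac1}
\frac{G_R(z)\Lambda_R(h)}{3K(2+s\ov(R))}\le h(z)\le2K\,G_R(z)\Lambda_R(h).
\end{equation}
Consequently, for the same $z$,
\begin{equation}\label{fac2}
\Lambda_R(h)\le\frac{6Kh(o)}{G_R},\qquad\frac{h(o)}{6K^2(2+s\ov(R))}\,\frac{G_R(z)}{G_R}\le h(z)\le12K^2h(o)\,\frac{G_R(z)}{G_R}.
\end{equation}
\end{lemma}

\begin{lemma}\label{uniq}
Under Assumption \ref{A}, there is at most one $H\in\cH$ with $H(o)=1$.
\end{lemma}

The last key lemma describes the excursion which straddles time $R$. For $h\in\cH_R$ with $h(o)=1$, define
\begin{align*}
\mu_R^h(F)&:=\E\big[F(\Gamma_{\sigma_R},\ex_{\sigma_R})\,h(Z_{\sigma_R});\sigma_R\le\tau\big],\\
\nu_R^h(F)&:=\E\int_0^{\tau\wedge f(R)}ds\int_{\{\zeta>R\}}F(\Gamma_s,\ex)\,h(0,\zeta(\ex))\,n(d\ex).
\end{align*}
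Then $\mu_R^h$ is a probability measure, and $\nu_R^h$ is a product measure of mass $\Phi(f(R))\Lambda_R(h)$.

\begin{lemma}\label{long}
Let Assumption \ref{A} and \eqref{small} hold. Then $\|\mu_R^h-\nu_R^h\|\to0$ as $R\to\infty$, uniformly over $h\in\cH_{4R}$ with $h(o)=1$. In particular $\Phi(f(R))\Lambda_R(h)\to1$, uniformly over the same $h$.
\end{lemma}

\subsection{Proofs in the $I(f)<\infty$ Case}

\begin{proof}[Proof of Theorem \ref{thmtrans}]
Lemma \ref{phi}(a) gives $\Phi(\infty)<\infty$. Condition \eqref{small} holds because $\rho(R)\le\int_{(R,\infty)}f\,d\Pi$. Apply Lemma \ref{long} with $R=T/4$ and $h=h_T$. By Lemma \ref{markov}(a), $\mu_R^h$ is the law of $(\Gamma_{L_R},\ex_{L_R})$ under $\qq_T$. The mass of $\nu_R^h$ is $\Phi(f(R))w_T/\pp(\cE_T)$, and it tends to $1$. After normalisation, the second factor of $\nu_R^h$ is $n_T$, and the first is
\[
F\mapsto\frac1{\Phi(f(R))}\int_0^{f(R)}\E[F(\Gamma_s);\oo_s]\,ds,
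\]
which converges in total variation to $\widehat\qq$. This proves \eqref{transtv}, and also $\pp(\cE_T)\sim\Phi(\infty)w_T$.

By \eqref{transtv}, the starting time of the excursion $\ex_{L_R}$ is tight under $\qq_T$, and its length exceeds $T/4$ with probability tending to $1$. The conditioned process is therefore transient.

Now let $\ov$ be CRV. For $y>T$ we have $p_T(0,y)=1$. For $y\le(1-\delta)T$, Lemma \ref{tails}(a), \eqref{basic} and \eqref{dbl} give $p_T(0,y)\le f(T)\psi(\delta T)\le K\rho(T)/\delta$. Hence
\[
\int_{(T/4,T]}p_T(0,y)\,\Pi(dy)\le\ov((1-\delta)T)-\ov(T)+4K^2\delta^{-1}\rho(T)\ov(T).
\]
Letting $T\to\infty$ and then $\delta\to0$, we see that the left-hand side is $o(\ov(T))$. So $w_T\sim\ov(T)$ and $\|n_T-n(\,\cdot\mid\zeta>T)\|\to0$.
\end{proof}

\subsection{Proofs in the $I(f)=\infty$ Case}

\begin{proof}[Proof of Theorem \ref{thmrec}]
By Lemma \ref{phi}(a), $G_R\to\infty$. For $1\le R\le T$, \eqref{fac2} gives $\Lambda_R(h_T)\le6K/G_R$. By monotonicity and Lemma \ref{tails}(b), it follows that
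\begin{align}
h_T(s,x)&\le\frac{6K}{G_R\ov(R)}&&(x\le R),\label{locbd}\\
\E[h_T(0,x+X_r);x+X_r\ge R]&\le\frac{12K^2r}{G_R}&&(x\le R/2).\label{ui}
\end{align}
The right-hand side of \eqref{ui} tends to $0$ as $R\to\infty$. So if $h_T(s+r,\cdot)$ converges pointwise along a sequence $T\to\infty$, then $h_T(Z_r)\one_{\{r\le\tau\}}$ converges in $L^1(\pp_{(s,x)})$ along that sequence.

Take any sequence $T\to\infty$. By \eqref{locbd} and Helly's theorem, it has a subsequence along which $h_T(k,\cdot)$ converges everywhere, for every integer $k\ge1$. For $z=(s,x)\in D$, $k>s$ and $f(T)\ge k$, we have
\[
h_T(z)=\E_z[h_T(k,x+X_{k-s});k-s\le\tau].
\]
Thus $h_T$ converges everywhere along the subsequence. The limit $H$ is monotone and $H(o)=1$. The $L^1$ convergence gives \eqref{harm} for $H$ and constant $\eta$, so $H\in\cH$ by Lemma \ref{markov}(b). By Lemma \ref{uniq}, $H$ does not depend on the subsequence. This proves (i).

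For $f(T)\ge r$, Lemma \ref{markov}(a) shows that $\qq_T$ has density $h_T(Z_r)\one_{\oo_r}$ on $\cF_r$. This density converges in $L^1$ to $H(Z_r)\one_{\oo_r}$. To construct $\qq$, generate successively the pieces of the path on the intervals $[X_k,X_{k+1})$. Given $Z_k=z$, the next piece has density $H(Z_1)\one_{\{1\le\tau\}}/H(z)$ with respect to $\pp_z$. The Ionescu-Tulcea theorem provides the law of the whole sequence, and we concatenate the pieces.

If $r>f(u)$, then $X_r>u$ on $\oo_r$. So the concatenated path is defined for all time, and its restriction to $[0,u]$ is determined by $\cF_r$. This proves (ii). Under $\qq$, each $X_r$ is finite and $M_{X_r}=0$. Moreover, for $r>f(u)$,
\[
\liminf_{T\to\infty}\qq_T(V(u,v))\ge\qq(X_r\le v),
\]
which tends to $1$ as $v\to\infty$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrep}]
For $r>f(R)$ we have $\sigma_R<r$ on $\oo_r$ and on $\{\sigma_R\le\tau\}$. The strong Markov property then gives
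\[
\qq(L_R\in B)=\E[H(Z_r);\sigma_R\in B,\,r\le\tau]=\E[H(Z_{\sigma_R});\sigma_R\in B,\,\sigma_R\le\tau].
\]
By Lemma \ref{long} with $h=H$, the law of $L_R$ is therefore within $o(1)$, in total variation, of the law with density $\pp(\oo_s)/\Phi(f(R))$ on $[0,f(R)]$. Part (i) follows, because $\Phi$ is continuous, strictly increasing and slowly varying.

Integrating \eqref{ode} gives, uniformly in $t'\ge t$ as $t\to\infty$,
\begin{equation}\label{logphi}
(1+o(1))\int_t^{t'}\ov(g(s))\,ds\le\log\frac{\Phi(t')}{\Phi(t)}\le K\int_t^{t'}\ov(g(s))\,ds.
\end{equation}
For $R=w(t)g(t)$ and large $t$, we have $f(R)\ge t$ and $\{X_t\ge R\}=\{L_R\le t\}$. So (ii) follows from (i) and \eqref{logphi}. In the CRV case, $K$ may be replaced by $1+o(1)$ in \eqref{logphi}. Since $L_R\to\infty$ under $\qq$, taking $t=L_R$ and $t'=f(R)$ gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corbm}]
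(i) Fix $a\ne0$, and let $B_r$ be the event that some excursion $\ex_s$ with $s\le r$ hits $a$. Both $B_r$ and $\cE_T=\{\sigma_T\le\tau\}$ are preserved when points are added to the excursion process. Such events are positively correlated, by the Harris inequality for Poisson processes \cite[Theorem 20.4]{lp}. Hence $\qq(B_r)=\lim_T\qq_T(B_r)\ge\pp(B_r)$, which tends to $1$ as $r\to\infty$. So the continuous path $M$ is unbounded above and below, $\qq$-almost surely.

(ii) The first claim is contained in Theorem \ref{thmrep}(i). Now let $f(x)\sim c\sqrt x$, put $t=f(R)/2$, and write $\gtrsim$ for an inequality up to a constant factor as $R\to\infty$. By scaling, $\pp(X_t\le R)\gtrsim1$. Let $A$ be the event that $\sigma_R\le\tau\wedge t$, that the jump at $\sigma_R$ lies in $(R,2R]$, and that $X_{\sigma_R+t}-X_{\sigma_R}\le R$. Since $\tau\wedge\sigma_R\le2t$, the compensation formula gives
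\[
\pp(A)=\Pi(R,2R]\;\E[\tau\wedge\sigma_R\wedge t]\;\pp(X_t\le R)\gtrsim G_R/\sqrt R.
\]
On $A$ we have $\tau\ge t$ and $R<X_t\le4R$, so $G_{8R}(Z_t)\ge t\,\pp(X_t\le R)\gtrsim\sqrt R$. Also $G_{8R}\le G_R+f(8R)\pp(\cE_R)$, so $G_R\gtrsim G_{8R}$ by Lemma \ref{phi}(a). By \eqref{fac2} at level $8R$, $H(Z_t)\gtrsim\sqrt R/G_R$ on $A$. Therefore
\[
\qq(L_{4R}\ge t)\ge\qq(X_t\le4R)\ge\E[H(Z_t);A]\gtrsim1,
\]
while $t\sim f(4R)/4$.

(iii) Here $\ov(g(s))\sim\sqrt{2/\pi}\,s^{-1}(2\log s)^{-\gamma}$, so Theorem \ref{thmrep}(iii) gives
\[
\sqrt{2/\pi}\int_{\log L_t}^{\log f(t)}(2v)^{-\gamma}\,dv\Rightarrow\xi.
\]
For $\gamma<1$ this forces $\log L_t/\log f(t)\to1$ in probability, and the first limit follows because $2\log f(t)\sim\log t$. For $\gamma=1$ the left-hand side equals $(2\pi)^{-1/2}\log(\log f(t)/\log L_t)$, which gives the second.
\end{proof}

\subsection{Proof of Necessity}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
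Since Assumption \ref{A} fails, $\limsup_{y\to\infty}\psi(y)/\ov(y)=\infty$.

\paragraph{Construction of $f$} Fix $\eps\in(0,1)$. For $x,y\ge1$, put $a=\eps/\ov(x)$, $a'=\eps/\ov(y)$ and $f_\eps=a\one_{(x,\infty)}+a'\one_{(y,\infty)}$, so that $\int f_\eps\,d\Pi=2\eps$. Let $\tau_\eps$ be the exit time for the boundary $1+f_\eps$. If $X$ has a jump larger than $x$ by time $1$, and $X_{1+a}-X_1\ge y-x$, then $\tau_\eps\ge a'$. Hence
\begin{equation}\label{gain}
\E\tau_\eps\ge e^{-\ov(1)}\,\eps\,\frac{\ov(x)}{\ov(y)}\,\pp(X_a\ge y-x).
\end{equation}
We claim that the right-hand side is unbounded in $(x,y)$. If $\ov$ is not $\oo$-regularly varying, take $y=2x$, and note that $\pp(X_a\ge x)\ge1-e^{-\eps}$.

If $\ov$ is $\oo$-regularly varying, let $y$ be large, and let $x\ge1$ be the least power of $2$ with $\ov(x)\le\eps\psi(y)/4$. Then $\ov(x)\ge\eps\psi(y)/(4C_0)$ and $m:=a\psi(y)\ge4$. Replacing each jump by its minimum with $y$ turns $X_a$ into a smaller variable with mean $my$ and variance at most $my^2$. By Chebyshev's inequality, $\pp(X_a<y)\le m/(m-1)^2\le4/9$. So the right-hand side of \eqref{gain} is at least a constant multiple of $\eps^2\psi(y)/\ov(y)$, which proves the claim.

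Choose $f_\eps$ with $\E\tau_\eps\ge1/\eps$, and let $f=1+\sum_{k\ge1}f_{2^{-k}}$. Then $I(f)<\infty$, so the non-decreasing function $f$ is finite. Moreover $\Phi(\infty)=\E\tau\ge2^k$ for every $k$. In particular $f$ is unbounded, since $\tau\le\sup f$.

\paragraph{Proof of Recurrence} Let $\ov$ be $\oo$-regularly varying and let $\Phi(\infty)=\infty$. For each $s$ there is $C_s'$ with
\begin{equation}\label{fixed}
\pp(X_s>v)\le C_s'\,\ov(v),\qquad v\ge1.
\end{equation}
To see this, note that $\ov(1\vee(v/k))\le C_0k^q\,\ov(v)$ for $k,v\ge1$, where $q=\log_2C_0$. Let $N$ be the Poisson number of jumps larger than $1$ by time $s$. Their sum exceeds $v/2$ with probability at most $C_0\E[N(2N)^q]\ov(v)/\ov(1)$. The rest of $X_s$ has moments of all orders, while $\ov(v)\ge\ov(1)v^{-q}/C_0$. This gives \eqref{fixed}.

Fix $S>0$, and let $R\ge2$ be so large that $f(R)\ge S$ and $C_S'\ov(R)\le1$. For $v>R$,
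\[
\pp(Y_R+X_S>v)\le\ov(v/2)\big(1/\ov(R)+C_S'\big)\le2C_0\,\pp(Y_R>v).
\]
For $T\ge R$, comparison of tails and the second part of Lemma \ref{markov}(c) give $\E h_T(0,Y_R)\le2C_0\E h_T(S,Y_R)$. The first part of that lemma, with $z=o$, then gives
\[
\Lambda_R(h_T)\le\frac{2C_0}{\E[\tau\wedge\sigma_R\wedge S]}.
\]
Letting $R\to\infty$ and then $S\to\infty$, we obtain $\sup_{T\ge R}\Lambda_R(h_T)\to0$. By Lemma \ref{markov}(a), \eqref{fixed} and comparison of tails, for large $T$,
\[
\qq_T(X_r>R)\le\E[h_T(0,X_r);X_r>R]\le C_r'\Lambda_R(h_T).
\]
So $X_r$ is tight under $\qq_T$ as $T\to\infty$. If $f(u)<r\le f(T)$, then $X_r>u$ and $M_{X_r}=0$, $\qq_T$-almost surely. This proves recurrence.
\end{proof}

\section{Proof of Lemma \ref{fac}}\label{secfac}

\paragraph{Proof of Upper Bound} Let $\eta=\tau\wedge\sigma_R$. By \eqref{harm} at $\sigma_R$, monotonicity and Lemma \ref{tails}(b),
\[
h(z)\le\E_z[h(0,x+X_\eta);x+X_\eta\ge R]\le2K\,G_R(z)\Lambda_R(h).
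\]

\paragraph{Proof of Lower Bound} Write $\lambda=\ov(R)$. For $t\le f(R)$, Lemmas \ref{markov}(c) and \ref{tails}(c) give
\[
\Lambda_R(h)=\lambda\,\E h(t,Y_R+X_t)\le3K(1+\lambda t)\,\lambda\,\E h(t,Y_R).
\]
By \eqref{basic}, $\pp_z(\tau\wedge\sigma_R>r)=0$ when $s+r>f(R)$. So the inequality in Lemma \ref{markov}(c) yields
\begin{equation}\label{low}
h(z)\ge\frac{\Lambda_R(h)}{3K}\int_0^\infty\frac{\pp_z(\tau\wedge\sigma_R>r)}{1+\lambda s+\lambda r}\,dr.
\end{equation}
The event $\{\sigma_R>r\}$ excludes jumps larger than $R$ up to time $r$. Hence $\pp_z(\tau\wedge\sigma_R>r)=e^{-\lambda r}k(r)$, where $k(r)$ is the same probability for the subordinator with these jumps removed. The function $k$ is non-increasing, and two non-increasing functions of the exponential variable $\xi$ are positively correlated. Together with Jensen's inequality, this shows that the integral in \eqref{low} equals
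\[
\frac1\lambda\,\E\Big[\frac{k(\xi/\lambda)}{1+\lambda s+\xi}\Big]\ge\frac{\E k(\xi/\lambda)}\lambda\;\E\Big[\frac1{1+\lambda s+\xi}\Big]\ge\frac{G_R(z)}{2+\lambda s}.
\]
This proves \eqref{fac1}. Combining \eqref{fac1} at $z$ and at $o$ gives \eqref{fac2}. \qed

\section{Proof of Lemma \ref{uniq}}\label{secuniq}

\paragraph{Comparability} Let $H,H'\in\cH$ and $z=(s,x)\in D$. Applying \eqref{fac2} with $R$ so large that $x\le R/2$ and $s\ov(R)\le1$, we find
\begin{equation}\label{comp}
H(z)H'(o)\le216K^4\,H'(z)H(o).
\end{equation}
The classical way to deduce uniqueness from such an inequality is to subtract from one function the largest possible multiple of the other. To do so here, we must show that the difference is again monotone.

\paragraph{Insensitivity to a Shift} We claim that for $H\in\cH$, $z=(s,x)\in D$ and $b>0$,
\begin{equation}\label{shift}
\lim_{r\to\infty}\E_z[H(s+r,x+b+X_r);r\le\tau]=H(z).
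\end{equation}
The expectation is at least $H(z)$, so only an upper bound is needed, and we may assume $b\ge1$. Let $\lambda=\ov(b)$, and let $N_r$ count the jumps larger than $b$ in $[0,r]$. Regard $\Theta=H(Z_r)\one_{\{r\le\tau\}}$ as a function of the Poisson point process of jumps, and let $\Theta^{v,y}$ be its value after a jump of size $y$ is added at time $v$. For $v\le r$ and $y>b$,
\[
\Theta^{v,y}\ge H(s+r,x+b+X_r)\one_{\{r\le\tau\}}.
\]
Mecke's formula \cite[Theorem 4.1]{lp} states that $\E_z[N_r\Theta]=\int_0^rdv\int_{(b,\infty)}\E_z[\Theta^{v,y}]\,\Pi(dy)$. Since $\E_z\Theta=H(z)$, we obtain for every $\eps>0$
\begin{equation}\label{mecke}
\E_z[H(s+r,x+b+X_r);r\le\tau]\le(1+\eps)H(z)+\frac{\E[N_rH(0,x+X_r);N_r>(1+\eps)\lambda r]}{\lambda r}.
\end{equation}
Given $N_r=k$, the variable $X_r$ is the sum of $k$ copies of $Y_b$ and an independent part made of the drift and the smaller jumps. Therefore
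\[
\pp(X_r\ge v\mid N_r=k)\le v^{-1}\E[X_r\wedge v\mid N_r=k]\le(r+k/\lambda)\psi(v).
\]
Put $R=1\vee2x$. By \eqref{dbl}, $\pp(x+X_r>v\vee R\mid N_r=k)\le2K(r+k/\lambda)\ov(v\vee R)$. Comparison of tails gives
\[
\E[H(0,x+X_r)\mid N_r=k]\le H(0,R)+2K(r+k/\lambda)\Lambda_R(H),
\]
and $\Lambda_R(H)<\infty$ by \eqref{fac2}. For $r\ge1$, the last term of \eqref{mecke} is thus at most a constant multiple of $\E[N_r^2;N_r>(1+\eps)\lambda r]$. This tends to $0$, since $N_r$ is Poisson with mean $\lambda r$. Letting $\eps\to0$ proves \eqref{shift}.

\paragraph{Conclusion} Let $H_1,H_2\in\cH$ with $H_1(o)=H_2(o)=1$. Put
\[
c:=\sup\{a\ge0:H_1\ge aH_2\}\le1,\qquad H:=H_1-cH_2\ge0.
\]
By linearity, $H$ satisfies \eqref{harm} and \eqref{shift}. Raising the starting point from $z=(s,x)\in D$ to $(s,x+b)$ can only increase $\tau$. As $H\ge0$, it follows that
\[
H(s,x+b)\ge\E_z[H(s+r,x+b+X_r);r\le\tau]\to H(s,x)\qquad(r\to\infty).
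\]
So $H$ is non-decreasing in $x$. If $(s+r,x)\in D$, then $\tau\ge r$ surely from the starting point $(s,x)$, and hence $H(s,x)=\E H(s+r,x+X_r)\ge H(s+r,x)$. Thus $H$ is monotone, and $H\in\cH$.

Now \eqref{comp} gives $H\ge(1-c)H_2/(216K^4)$. By the choice of $c$, this forces $c=1$. So $H_1\ge H_2$, and by symmetry $H_1=H_2$. \qed

\section{Proof of Lemma \ref{long}}\label{seclong}

Write $S=f(R)$, $\lambda=\ov(R)$, $\Lambda=\Lambda_R(h)$ and
\[
W(s,x):=\int_{(R,\infty)}h(s,x+y)\,\Pi(dy).
\]
All estimates below are uniform in $h$. By Lemma \ref{tails}(c), $W(s,x)\le3K\Lambda$ for $x\le R$. By \eqref{fac2} and Lemma \ref{phi}(b), $\Lambda\Phi(S)\le7K$ for large $R$.

Fix $\delta\in(0,1/2)$. We have $S\psi(1)\to\infty$ and $S\psi(R/2)\le2K\rho(R)\to0$. So for large $R$ we may choose $b\in[1,R/2]$ with $S\psi(b)=\delta^{-1/2}$.

\paragraph{Oscillation of $W$} We first show that
\begin{equation}\label{osc}
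W(0,b)-W(\delta S,0)\le\big(\kappa(\delta)+10K^2\rho(R)\big)\Lambda,
\end{equation}
where $\kappa(\delta)$ depends only on $\delta$ and $K$, and tends to $0$ with $\delta$. Put $\varphi(v)=W(S,v)$, $V=b+X_S$ and $V'=X_{(1-\delta)S}$. By Lemma \ref{markov}(c), the left-hand side of \eqref{osc} equals
\begin{equation}\label{split}
\E[\varphi(V)-\varphi(V')]\le\E[\varphi(V);V>R]+\E[\varphi(V\wedge R)-\varphi(V'\wedge R)].
\end{equation}
Since $h(S,v+y)\le h(0,2v)+h(0,2y)$, Lemma \ref{tails}(c) gives $\varphi(v)\le\lambda h(0,2v)+3K\Lambda$. By Lemma \ref{tails}(b), the first term on the right of \eqref{split} is therefore at most
\[
4K\lambda S\Lambda+6K^2\lambda S\Lambda\le10K^2\rho(R)\Lambda.
\]
Integrating over the level sets of $\varphi(\cdot\wedge R)$, we see that the second term is at most
\[
\varphi(R)\sup_v\pp(V'\le v\le V)\le3K\Lambda\Big(\pp(X_{\delta S}>b)+\sup_v\pp(v-2b\le V'\le v)\Big).
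\]
Here $\pp(X_{\delta S}>b)\le\delta S\psi(b)=\delta^{1/2}$. For the supremum, write $V'$ as the sum of its drift and small jumps and of the first $N$ terms of an independent sequence of copies of $Y_b$. The variable $N$ is Poisson with mean $(1-\delta)S\ov(b)\ge\delta^{-1/2}/(2K)$. Given everything except $N$, at most two values of $N$ place $V'$ in $[v-2b,v]$. So the supremum is at most $2\max_k\pp(N=k)$, which tends to $0$ as the mean tends to infinity. This proves \eqref{osc}.

\paragraph{Time Spent Near the Origin} Let $\eta=\tau\wedge\sigma_b\wedge\delta S$, so that $\eta\le\tau\wedge\sigma_R\le\tau\wedge S$. By Lemma \ref{tails}(a) and the slow variation of $\Phi$,
\begin{equation}\label{occ}
\E[(\tau\wedge S)-\eta]\le\Phi(S)-\Phi(\delta S)+\delta S\,\pp(X_\eta\ge b)\le\big(o(1)+\delta^{1/2}\big)\Phi(S).
\end{equation}

\paragraph{Crossing Without a Large Jump} If the jump of $X$ at $\sigma_R$ is at most $R$, then $X_{\sigma_R}\le2R$. We use \eqref{fac2} at level $4R$, Lemma \ref{phi}(a) and \eqref{dbl}. They show that this event has $\mu_R^h$-measure at most
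\begin{equation}\label{creep}
h(0,2R)\,\pp(\cE_R)\le\frac{12K^2f(4R)}{G_{4R}}\,K\ov(R)G_R\le48K^4\rho(4R).
\end{equation}

\paragraph{Conclusion} Let $|F|\le1$. A jump larger than $R$ at a time $s\le\tau\wedge\sigma_R$ forces $s=\sigma_R\le\tau$. By the compensation formula for the excursion process, the part of $\mu_R^h(F)$ not covered by \eqref{creep} is therefore
\[
\E\int_0^{\tau\wedge\sigma_R}ds\int_{\{\zeta>R\}}F(\Gamma_s,\ex)\,h(s,X_{s-}+\zeta(\ex))\,n(d\ex).
\]
Compare this with $\nu_R^h(F)$. For $s<\eta$, both $h(s,X_{s-}+y)$ and $h(0,y)$ lie between $h(\delta S,y)$ and $h(0,b+y)$. For $s\ge\eta$, the two inner integrals are bounded by $3K\Lambda$ and $\Lambda$ respectively. Hence
\[
\|\mu_R^h-\nu_R^h\|\le48K^4\rho(4R)+\Phi(S)\big(W(0,b)-W(\delta S,0)\big)+4K\Lambda\,\E[(\tau\wedge S)-\eta].
\]
By \eqref{osc} and \eqref{occ}, the upper limit as $R\to\infty$ is at most $7K\kappa(\delta)+28K^2\delta^{1/2}$. Now let $\delta\to0$. \qed

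\section{Proofs of Auxiliary Lemmas}\label{secaux}

\begin{proof}[Proof of Lemma \ref{tails}]
(a) Let $X'$ be obtained from $X$ by replacing each jump by its minimum with $x$. Then $\E X_1'=x\psi(x)$, and $X_\eta\ge x$ implies $X'_\eta\ge x$. The claim follows from Markov's inequality and Wald's identity.

(b) If $a(x+X_\eta)>v$ and $x+X_\eta\ge R$, then $X_\eta\ge(v\vee R)/(2a)$. By (a) and \eqref{dbl}, this has probability at most $2aK\,\E[\eta]\,\ov(v\vee R)$. Now compare tails.

(c) For $v>R$, part (a) and \eqref{dbl} give
\[
\pp(2Y_R+X_s>v)\le\frac{\ov(v/3)}{\ov(R)}+s\psi(v/3)\le3K(1+s\ov(R))\,\pp(Y_R>v).
\]
For $v\le R$ we have $\pp(Y_R>v)=1$. Again compare tails.
\end{proof}

\begin{proof}[Proof of Lemma \ref{markov}]
(a) On $\{\eta\le\sigma_T\}$ the identity is the strong Markov property, together with \eqref{basic}. On $\{\eta>\sigma_T\}$ we have $s+\eta\le f(T)$, so $\sigma_T\le\tau$ holds if and only if $\eta\le\tau$, and in that case $p_T(Z_\eta)=1$. The function $p_T$ is monotone, since lowering $s$ or raising $x$ cannot decrease $\tau$ or increase $\sigma_T$.

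(b) The condition is necessary because $f$ is unbounded. Conversely, suppose it holds. For a stopping time $\eta\le r$, the strong Markov property gives $h(z)=\E_z[h(Z_r);r\le\tau]=\E_z[h(Z_\eta);\eta\le\tau]$. If $\eta\le\sigma_R\vee(f(R)-s)$, then $\eta\wedge\tau\le f(R)$. So $\eta$ may be replaced in \eqref{harm} by the bounded stopping time $\eta\wedge(f(R)+1)$.

(c) In \eqref{harm} with $\eta=\sigma_R$, keep only the event that the jump at $\sigma_R$ exceeds $R$. The compensation formula and monotonicity give the inequality. The identity is \eqref{harm} with $\eta=t-s$, since $Z$ started from $(s,y)$ cannot leave $D$ by that time.
\end{proof}

\begin{proof}[Proof of Lemma \ref{phi}]
(a) The bound on $\pp(\cE_R)$ is Lemma \ref{tails}(a) with $\eta=\tau\wedge\sigma_R$. On $\oo_t$ we have $X_{\tau\wedge t}\ge g(t)$. The same lemma therefore gives
\begin{equation}\label{gron}
\pp(\oo_t)\le K\ov(g(t))\Phi(t),\qquad t>f(1).
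\end{equation}
By Fubini's theorem, $\int_{f(1)}^\infty\ov(g(t))dt\le I(f)$. Integrating \eqref{gron}, we get $\Phi(\infty)\le f(1)e^{KI(f)}$. Conversely, if the first jump larger than $1$ occurs by time $f(0)$ and has size $y$, then $\tau\ge f(y)$. Hence $\Phi(\infty)\ge(1-e^{-f(0)\ov(1)})I(f)/\ov(1)$.

(b) Write $x=g(t)$ and $\lambda=\ov(x)$. For $y>x$ we have $t\ov(y)\le\rho(y)$. Letting $y\downarrow x$ shows that $t\lambda\to0$ as $t\to\infty$. By \eqref{gron}, $t\pp(\oo_t)/\Phi(t)\to0$, so $\Phi$ is slowly varying. Next,
\[
0\le\Phi(f(R))-G_R\le f(R)\pp(\cE_R)\le K\rho(R)G_R,
\]
so $G_R\sim\Phi(f(R))$.

Let $\Delta$ be the time of the first jump larger than $x$. The event $\{\Delta\le\tau\wedge t\}$ is contained in $\oo_t$, and has probability $\lambda\E[\tau\wedge t\wedge\Delta]$. Moreover,
\[
\Phi(t)-\E[\tau\wedge t\wedge\Delta]\le t\,\pp(\Delta\le\tau\wedge t)\le t\lambda\Phi(t).
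\]
Hence $\pp(\oo_t)\ge(1-t\lambda)\lambda\Phi(t)$, which together with \eqref{gron} proves \eqref{ode}.

Finally, let $\ov$ be CRV, let $\delta\in(0,1/2)$, and put $\sigma=\sigma_{\delta x}$. On $\oo_t$ we have $\sigma\le\tau\wedge t$, and either the jump at $\sigma$ exceeds $(1-2\delta)x$ or $X_{\sigma+t}-X_\sigma\ge\delta x$. By the compensation formula, the strong Markov property and Lemma \ref{tails}(a),
\[
\frac{\pp(\oo_t)}{\Phi(t)}\le\ov((1-2\delta)x)+t\psi(\delta x)^2\le\ov((1-2\delta)x)+(K/\delta)^2\,t\lambda^2.
\]
Divide by $\lambda$, let $t\to\infty$, and then let $\delta\to0$.
\end{proof}

\end{document}
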